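\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\IR}{\mathbb R}
\newcommand{\IE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sH}{\mathsf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\bd}{\bar\partial}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Screened transport for stochastic nonlinear waves]
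{Screened Phase Space Transport for Stochastic Nonlinear Parabolic Waves:
Scaling Limit and Wave Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a self-averaging kinetic limit, at low Fresnel number, for mixed
states of the cubic nonlinear Schr\"odinger equation with a rapidly
fluctuating Gaussian potential and an arbitrarily weak decoherence.
Nonlinearity and scattering both act at order one. The convergence holds in
every dimension, with a rate, for as long as the kinetic solution is smooth
and modulationally stable.

The limit differs from the nonlinear kinetic equation proposed by Fannjiang.
The beam screens the medium, and the power spectrum in the scattering kernel
is divided by the squared modulus of a dielectric function that depends on
the solution.

For the problem of wave spread, we show that in the longitudinal case sum
rules protect the energy law and the cubic-in-time law from screening. The
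fourth moment of the momentum is not protected, and we compute its
correction for Gaussian beams.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the cubic nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\partial_z\Psi+\frac\gamma2\Delta_x\Psi+\gamma^{-1}g\rho\Psi
+\mu V(zL_z,xL_x)\Psi=0,\qquad x\in\IR^d,\quad d\ge1.
\end{equation}
Here $\gamma\ll1$ is the Fresnel number, $V$ is a random potential, $g>0$
means self-focusing, and $\rho$ is the intensity $|\Psi|^2$ averaged over
the modes of a partially coherent beam. We take $L_x=1/\gamma$ and
$\mu=\sqrt{L_z}$, with $L_z=L_x$ (the borderline case) or $L_z\gg L_x$ (the
longitudinal case).

For $g=0$ the Wigner distribution converges to the solution of a linear
Boltzmann equation \cite{BPR}, \cite{F3}; see \cite{EY} for
$z$-independent media. For $g\ne0$, Fannjiang \cite{F1} proposed to keep the
linear scattering operator and add the self-consistent force $g\nabla\rho$,
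on the ground that $\rho$ oscillates much less than $\Psi$. Assuming this
limit and the existence of solutions, he obtained rates of spread and
conditions for singularity. The companion paper \cite{F2} treats ensemble
averages of moments for white-noise potentials.

We derive the limit, and find that it is another equation. The fluctuation
of $\rho$ is indeed small, of order $\sqrt\gamma$. In (\ref{nls}), however,
it is multiplied by $\gamma^{-1}$. It is then as strong as $\mu V$ and
correlated with it. As a result the power spectrum $\Phi$ of the medium must
be replaced by
\[
\Phi/|\ep|^2,
\]
where $\ep$ is the local dielectric function of the beam.
Theorem~\ref{main} proves this in the borderline case, for either sign and
any size of $g$, on every interval where the limit is smooth and stable.
Proposition~\ref{exist} constructs such solutions. In
Section~\ref{long} we pass to the longitudinal case, show that the limit
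does not solve the equation of \cite{F1}, and prove that it obeys the cubic
law nonetheless.

One ingredient is added to (\ref{nls}): the Caldeira-Leggett decoherence
$\nu\Delta_p$ \cite{CL}, which also appears in \cite[Section 6]{F1}. Any
$\nu>0$ will do, the screened kernel does not involve $\nu$, and $\nu$ may
tend to zero slowly with $\gamma$. We do not prove the limit for
$\nu\equiv0$.

Screening of an external noise is known at a formal level for gravitating
systems and plasmas \cite{We}, \cite{Ch}, \cite{NG}, and for condensates in
disorder \cite{NPG}, so the form $\Phi/|\ep|^2$ is not our invention. The
closest rigorous results that we know are the following. Han-Kwan and
Rousset \cite{HR} prove the limit $\gamma\to0$ for mixed states of
(\ref{nls}) with $V=0$, without decoherence, on a short interval. Chen and
Rodnianski \cite{CR} obtain Boltzmann limits in a random medium when the
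mean field is averaged over the disorder, and Bardos and Besse \cite{BB}
treat random fields that are not self-consistent. In neither setting is the
medium screened. For the related Lenard-Balescu theory, \cite{DS} reaches
times much shorter than the kinetic time, and \cite{DL} treats a truncated
linear hierarchy with added velocity diffusion. We know of no earlier proof
of a screened transport equation for waves in a random medium.

We take from \cite{HR} the stability condition, the vector fields
$\nabla_\pm$ and the inversion of the intensity equation by a symbolic
calculus. Our multipliers are modeled on the local smoothing method of Doi
\cite{Do}. The use of a very accurate approximate solution follows Grenier
\cite{Gr}.

\section{Wigner distribution and Wigner-Moyal equation}

Let $V$ be a real, centered, stationary Gaussian field,
\[
V(t,X)=\int e^{i(q\cdot X-\omega t)}\hat V(d\omega\,dq),
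\]
whose power spectral density $\Phi(\omega,q)=\Phi(-\omega,-q)\ge0$ is
smooth, compactly supported, and zero for $|q|<q_0$, where $q_0>0$. A real
envelope $\chi\in C_c^\infty((0,\infty)\times\IR^d)$ describes the region
occupied by the medium. Until Section~\ref{long} we take $L_z=L_x$ and write
$V^\gamma(z,x)=V(z/\gamma,x/\gamma)$.

A mixed state $\{\Psi_\alpha\}$ is described by its Wigner distribution
$W^\gamma$, or equivalently by
\[
F(z,x,y)=\int e^{ip\cdot y}W^\gamma(z,x,p)\,dp
=\int\Psi_\alpha\Big(z,x+\frac{\gamma y}2\Big)
\Psi^*_\alpha\Big(z,x-\frac{\gamma y}2\Big)P(d\alpha).
\]
Its intensity is $\rho_F=F|_{y=0}$. Put
\[
\cP_0=\partial_z-i\nabla_x\cdot\nabla_y+\nu|y|^2,\qquad
\Theta[u]=\frac i\gamma\Big(u\big(x+\tfrac{\gamma y}2\big)
-u\big(x-\tfrac{\gamma y}2\big)\Big).
\]
In these variables the nonlinear Wigner-Moyal equation with decoherence is
\begin{equation}\label{nwm}
\cE(F):=\cP_0F-\Theta[g\rho_F+\sqrt\gamma\,\chi V^\gamma]F=0.
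\end{equation}
For $\nu=0$ and $\chi=1$ this is the mixed-state form of (\ref{nls}).

We write $u(x)=\int e^{i\xi\cdot x}\hat u(\xi)d\xi$ and
$\jb y=(1+|y|^2)^{1/2}$. Constants implied by $\lesssim$ do not depend on
$\gamma$, the exponent $N$ is arbitrarily large, and $\cS$ is the Schwartz
space. Let
\[
\nabla_\pm=\nabla_y\pm\frac\gamma2\nabla_x,\qquad
\bF=(\nabla_+^\alpha\nabla_-^\beta F)_{|\alpha|,|\beta|\le d},\qquad
\|F\|_\sH=\|\bF\|_{L^2(\IR^{2d})}.
\]
Since $\int\jb{p+\gamma\xi/2}^{-2d}\jb{p-\gamma\xi/2}^{-2d}dp
\lesssim\jb{\gamma\xi}^{-2d}$, a cutoff in $y$ and the Cauchy-Schwarz
inequality give
\begin{equation}\label{trace}
\jb{\gamma\xi}^d|\hat\rho_F(\xi)|\lesssim
\|\hat\bF(\xi,\cdot)\|_{L^2(|y|\le1)}.
\end{equation}
In the variables $x/\gamma\pm y/2$ the space $\sH$ is $H^d\otimes H^d$, and
$H^d(\IR^d)$ is an algebra. Hence
\begin{equation}\label{crude}
\|\Theta[\rho_F]G\|_\sH\lesssim\gamma^{-1-d/2}\|F\|_\sH\|G\|_\sH .
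\end{equation}
The free evolution is bounded on $\sH$, see (\ref{free}). So for each
$\gamma$ and almost every medium, (\ref{nwm}) has a unique local solution in
$\sH$, which persists while its norm is finite.

\section{Phase space transport equation}

\subsection{Screened kinetic equation}
For real $W$ let $f=\int e^{ip\cdot y}Wdp$, $\rho=\int Wdp$ and
$\delta_qW=W(p+q/2)-W(p-q/2)$. For $\im\omega>0$ the dielectric function is
\begin{equation}\label{eps}
\ep(z,x;\omega,q)=1-g\int\frac{\delta_qW}{\omega-q\cdot p}\,dp
=1-2g\int_0^\infty e^{i\omega t}\sin\frac{t|q|^2}2\,f(z,x,-tq)\,dt .
\end{equation}
We call $W$ \emph{stable} on $[0,Z]$ if $|\ep|$ has a positive lower bound
over $z\in[0,Z]$, $x,q\in\IR^d$ and $\im\omega>0$. This is the quantum
Penrose condition of \cite{HR}; it excludes modulational instability. For
$q\ne0$ and $W\in\cS$, the function $\ep$ extends smoothly to real $\omega$,
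where $\ep(-\omega,-q)=\ep(\omega,q)^*$.

With $\tilde\Phi=\Phi/|\ep|^2$, define
\begin{align}
\cC(W)&=2\pi\int\tilde\Phi\Big(\frac{|p+q|^2-|p|^2}2,q\Big)
[W(p+q)-W(p)]\,dq\nonumber\\
&=\pi\int\delta_q\big[\tilde\Phi(q\cdot p,q)\,\delta_qW\big]dq.\label{coll}
\end{align}
The two forms agree because $\tilde\Phi$ is even. The screened kinetic
equation is
\begin{equation}\label{kin}
\partial_zW+p\cdot\nabla_xW+g\nabla\rho\cdot\nabla_pW
=\nu\Delta_pW+\chi^2\cC(W).
\end{equation}
Setting $\ep=1$ in (\ref{coll}) gives the scattering operator $\mathcal L$
of \cite{F1}.

\begin{theorem}\label{main}
Let $d\ge1$, $g\in\IR$, $\nu>0$, and let $W\in C^\infty([0,Z];\cS)$ be a
real, stable solution of (\ref{kin}). Then for every $N$, with probability
at least $1-C_N\gamma^N$, the solution of (\ref{nwm}) with
$W^\gamma(0)=W(0)$ exists on $[0,Z]$ and
\[
\sup_{0\le z\le Z}\big(\|W^\gamma-W\|_{L^2(\IR^{2d})}
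+\|\rho_F-\rho\|_{L^2(\IR^d)}\big)\le C\gamma^{1/7}.
\]
\end{theorem}

The constants depend on $W,Z,g,\nu,\Phi,\chi$. The proof occupies
Section~\ref{limit}. We first show that solutions of the required kind
exist.

\subsection{Existence}
In this subsection we allow $0\le\nu\le1$, any $\Phi\ge0$ that is even,
supported in a fixed annulus in $q$ and bounded with all
$\omega$-derivatives, and any $\chi$ bounded with all $x$-derivatives.

\begin{prop}\label{exist}
For every real $W_0\in\cS$ and $Z>0$ there is $g_0>0$ such that, for
$|g|\le g_0$, eq.~(\ref{kin}) has a unique stable solution in
$C([0,Z];\cS)$ with data $W_0$. It is smooth in $z$ if $\chi$ is. The number
$g_0$ is uniform in $\nu$ and in $\Phi,\chi$ obeying fixed bounds. If such
$\nu,\Phi,\chi$ converge almost everywhere, the solutions converge in
$C([0,Z];\cS)$.
\end{prop}

\begin{proof}
Let $|h|_{s,k}=\sum_{|\alpha|\le s}\|\jb{x,p}^k\partial_{x,p}^\alpha h\|_2$.
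Write $\check h(\xi,y)$ for the Fourier transform in both variables, and let
$[h]_k$ be the sum of $\|\jb\xi^{1/2}\jb y^{-2}\check h_\beta\|_2$ over
$h_\beta=(x,p)^\beta h$, $|\beta|\le k$. Sobolev's inequality in $y$ gives
$\|\int h\,dp\|_{H^{1/2}}\lesssim[h]_d$. Consider
\begin{equation}\label{lin0}
\partial_zh+p\cdot\nabla_xh+\nabla\varphi\cdot\nabla_ph-\nu\Delta_ph
=G+\nabla u\cdot\nabla_pW,
\end{equation}
with $\varphi$ real and $\int\jb l^2|\hat\varphi(l)|dl\le1$. The multiplier
$M=2-\xi\cdot y/(\jb{\xi,y}\jb y)$ satisfies
\[
1\le M\le3,\qquad|\nabla_\xi M|\le\frac2{\jb y},\qquad
-\xi\cdot\nabla_yM\ge\frac{|\xi|^2}{\jb{\xi,y}\jb y^3}-1
\ge\frac{\jb\xi}{\jb y^4}-2 .
\]
Differentiate $\sum_\beta\int M|\check h_\beta|^2$ in $z$. Transport acts as
$\xi\cdot\nabla_y$ and yields the gain $[h]_k^2$. The force acts as a
skew-adjoint convolution with $(l\cdot y)\hat\varphi(l)$, whose commutator
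with $M$ is bounded. Commutators with the weights are bounded by
$|h|_{0,k}$, apart from a term $\nu\nabla_p(\cdot)$ that the diffusion
absorbs. The last term of (\ref{lin0}) is paired with $[h]_k$ by Young's
inequality. The result is
\begin{equation}\label{en0}
|h(z)|_{0,k}^2+\int_0^z[h]_k^2\le C_k\Big(|h(0)|_{0,k}^2+\int_0^z
\big(|h|_{0,k}^2+|G|_{0,k}^2+|W|_{d+4,k}^2\|u\|_{H^{1/2}}^2\big)\Big).
\end{equation}

Let $s\ge s_0=4d+12$ and suppose $|g||W|_{s_0,d}\le c_0$, with $c_0$ small.
Then $|\ep-1|\le|g|\int_0^\infty t|q|^2|f(-tq)|dt\le1/2$. For $|\alpha|\le s$
the function $h=\partial^\alpha W$ solves (\ref{lin0}) with $\varphi=g\rho$
and $u=-g\int h\,dp$, and $G$ contains derivatives of order at most $s$.
By (\ref{eps}) and the $L^2$ bound for the Hilbert transform,
\[
\|\partial^\beta_{x,\omega}(\ep-1)\|_{L^2_{x,\omega}}
\lesssim|g||W|_{|\beta|,d}
\]
uniformly for $q$ in the annulus. In each product in $G$, put the factor
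with most derivatives in $L^2$, and the others in $L^\infty$, with respect to
$x$ (for the force) or $(x,q\cdot p)$ (for $\cC$). This gives
$|G|_{0,k}\le C|W|_{s,k}$, where $C$ is controlled by $|g||W|_{s-1,d}$ if
$k=d$, and by $|g||W|_{s,d}$ in general.

For $k=d$ the last term of (\ref{en0}) is absorbed on the left, and the
required $c_0$ does not depend on $\alpha$. Thus
$|W|_{s_0,d}\le Ce^{CZ}|W_0|_{s_0,d}$, which propagates the smallness
assumption if $g_0$ is small. Induction on $s$ bounds all $|W|_{s,d}$ and
all $\|\rho\|_{L^2_zH^{s+1/2}}$. Then (\ref{en0}) and Gronwall's lemma bound
all $|W|_{s,k}$.

These estimates are unchanged if $\rho$ is mollified in the force. The
mollified equation loses no derivative and is solved by Picard iteration,
and the Arzel\`a-Ascoli theorem removes the mollifier. Uniqueness follows
from (\ref{en0}) for the difference of two solutions. The last assertion
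follows from compactness and uniqueness.
\end{proof}

\section{The scaling limit}\label{limit}

Let $f$ correspond to the solution $W$ of Theorem~\ref{main}. We add to $f$
its linear response to the medium, improve the sum to an approximate
solution of arbitrarily high order, and prove that this is stable for most
media.

\subsection{Norms and linear estimate}
Let $\eta=10^{-4}$, let $\lambda\ge1$ be a constant to be fixed, and put
\[
\ell(\xi)=\min(\jb\xi,\gamma^{-1}),\qquad
w(\xi)=\min\Big(\ell,\frac1{\gamma\ell}\Big)^{1/50},\qquad
\Lambda^2=\lambda+|y|^2+\ell\jb y^{-1-\eta}.
\]
Then $1\le w\le\gamma^{-1/100}$. The weights $\ell,w,\jb{\gamma\xi}$ are
\emph{moderate}: under $\xi\to\xi+l$ they change by at most a factor
$C\jb l$. With $L^2$ norms over $z\in[0,Z]$ and all other variables, define
\[
\|F\|_\cX=\|e^{-\lambda z}w\Lambda\hat\bF\|_2,\quad
\|F\|_\cY=\|e^{-\lambda z}w\Lambda^{-1}\hat\bF\|_2,\quad
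\|u\|_\cR=\|e^{-\lambda z}w\ell^{1/2}\jb{\gamma\xi}^d\hat u\|_2 .
\]
By (\ref{trace}), $\|\rho_F\|_\cR\lesssim\|F\|_\cX$. Unless stated
otherwise, operator norms are taken from $\cX$ to $\cY$. Set
\[
\cB(F,G)=g\Theta[\rho_F]G+g\Theta[\rho_G]F,\qquad\cP=\cP_0-\cB(f,\cdot).
\]

\begin{lemma}\label{lin}
There is $C_0$ such that, for all large $\lambda$ and all $\gamma\le1$, the
solution of $\cP F=G$, $F(0)=0$ satisfies
\begin{equation}\label{linest}
\sup_ze^{-\lambda z}\|F\|_\sH+\|F\|_\cX\le C_0\|G\|_\cY .
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $\lambda$. In Fourier variables
$\cP_0=\partial_z+\xi\cdot\nabla_y+\nu|y|^2$. The multiplier
$M=\exp\big(-\int_{-\infty}^{\xi\cdot y/|\xi|}\jb t^{-1-\eta}dt\big)$ lies
between positive constants, and
$-\xi\cdot\nabla_yM\ge|\xi|\jb y^{-1-\eta}M$. Commuting $\nabla_\pm$ with
$|y|^2$ costs $C\jb y|\hat\bF|\le C\lambda^{-1/2}\Lambda^2|\hat\bF|$. So if
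$\cP_0F=G$ and $\lambda$ is large, then for each $\xi$
\begin{equation}\label{free}
\partial_z\int Me^{-2\lambda z}|\hat\bF|^2dy
+c\int e^{-2\lambda z}\Lambda^2|\hat\bF|^2dy
\le C\int e^{-2\lambda z}\Lambda^{-2}|\hat{\mathbf G}|^2dy .
\end{equation}
This proves (\ref{linest}) for $\cP_0$. The solution for $\cP$ exists by
(\ref{crude}), and it remains to estimate it.

We have $\Theta[e^{il\cdot x}]=-\frac2\gamma\sin(\gamma l\cdot y/2)
e^{il\cdot x}$. Its derivatives $\nabla_+^\alpha\nabla_-^\beta$ vanish if
$\alpha,\beta$ are both nonzero, and for $|\alpha|,|\beta|\le d$ they are
bounded by $C\jb y\ell(l)\jb{\gamma l}^d$. Young's inequality with moderate
weights gives
\begin{equation}\label{Bf}
\|\Theta[\rho_f]F\|_\cY\lesssim\lambda^{-1/2}\|F\|_\cX,\qquad
\|\Theta[u]f\|_\cY\lesssim\|u\|_\cR .
\end{equation}
Let $u=\rho_F$, and let $\cK u$ be the intensity of $\cP_0^{-1}\Theta[u]f$.
Then $\|(1-g\cK)u\|_\cR\lesssim\|G\|_\cY+\lambda^{-1/2}\|F\|_\cX$. By
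(\ref{Bf}) it suffices to prove $\|u\|_\cR\lesssim\|(1-g\cK)u\|_\cR$.

Integration along characteristics gives
\[
\widehat{\cK u}(z,\xi)=\int_0^z\!\!\int e^{-\nu|\xi|^2t^3/3}\,\frac2\gamma
\sin\frac{\gamma t\,l\cdot\xi}2\,\hat u(z-t,l)\hat f(z-t,\xi-l,-t\xi)\,dl\,dt.
\]
Replace $l\cdot\xi$ by $|\xi|^2$ and the exponential by $1$. The kernel
changes by at most
$C(|t\xi||\xi-l|+|t\xi|^3|tl|)|\hat f|\lesssim\jb{\xi-l}^{-N}$, so the
operator changes by $O(1/\lambda)$ on $\cR$. After this change and
conjugation by $e^{-\lambda z}$, the operator $1-g\cK$ becomes $\Op(b)$, where
\[
b(z,x;\zeta,\xi)=1-g\int_0^\infty e^{-(\lambda+i\zeta)t}\,\frac2\gamma
\sin\frac{\gamma t|\xi|^2}2\,f(z,x,-t\xi)\,dt
=\ep\big(z,x;\gamma(i\lambda-\zeta),\gamma\xi\big).
\]
Here $\zeta$ is dual to $z$, and $\Op$ multiplies by functions of $(z,x)$
first and applies Fourier multipliers afterwards.

Extend $f$ smoothly with compact support in $z$. The derivatives of $b-1$ in
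$(z,x)$ are $O(\jb x^{-N})$, because
$\int t|\xi|^2\jb{t\xi}^{-3}dt\lesssim1$. Their gradients in $(\zeta,\xi)$
are $O(\lambda^{-1}\jb x^{-N})$, because the differentiated integrand is
$O(e^{-\lambda t}\jb x^{-N})$. In particular stability persists on a slightly
larger interval. Let $\psi(z)$ be a cutoff supported there and equal to $1$
on $[0,Z]$. Then $r=\psi(1/b-1)$ obeys the same bounds as $b-1$.

Expand $r$ and $b-1$ in Fourier integrals in $(z,x)$. Each mode acts as a
frequency shift followed by a bounded multiplier, so both operators are
bounded for moderate weights. Commuting a shift by $k$ with such a
multiplier costs $O(|k|/\lambda)$. Hence
\[
\Op(1+r)\Op(b)=\Op((1+r)b)+O(1/\lambda).
\]
The first term on the right is the identity on functions supported in
$[0,Z]$. Finally $r$ is bounded and holomorphic for $\im\zeta<0$, so
$\Op(1+r)$ is causal and the identity restricts to $[0,Z]$. This gives the
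required bound for large $\lambda$.
\end{proof}

\subsection{Random fields}
Let $\cH_n\subset L^2(\Omega)$ be the $n$-th complex Wiener chaos of $V$. We
consider fields $G=\sum_{n\le n_0}I_n(G_n)$, with $n_0$ independent of
$\gamma$, where
\[
I_n(G_n)=\int G_n(z,x,y;\omega_1,q_1,\dots,\omega_n,q_n)
\prod_{j=1}^ne^{i(q_j\cdot x-\omega_jz)/\gamma}\,\hat V(d\omega_j\,dq_j)
\]
is a multiple Wiener-It\^o integral. We use the isometry and product
formulas for these integrals, and hypercontractivity: on
$\cH_0\oplus\dots\oplus\cH_{n_0}$ all $L^r(\Omega)$ norms, $2\le r<\infty$,
are equivalent, also for variables with values in a Hilbert space
\cite[Chapters 5 and 7]{Ja}.

The \emph{slow derivatives} $\bd$ differentiate the amplitudes $G_n$ in
$(z,x)$ and leave the phases alone. They obey Leibniz's rule, and commute with
Fourier multipliers in $x$, with $\nabla_\pm$ and with $u\mapsto\Theta[u]$.
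We write $G=O_\cX(\gamma^c)$ if
$\|\bd^\alpha G\|_{L^2(\Omega;\cX)}\le C_\alpha\gamma^c$ for every $\alpha$,
and likewise for $\cY$. For a random variable, $E\prec a$ means
$\|E\|_{L^r(\Omega)}\le C_ra$ for all $r<\infty$.

For a field $G(z,x)$ we have
\begin{equation}\label{sup}
\sup_{z,x}|G|\prec\gamma^{-\eta}\sum_{|\alpha|\le d+2}
\|\bd^\alpha G\|_{L^2(\Omega\times[0,Z]\times\IR^d)} .
\end{equation}
Indeed, by Sobolev's inequality for the amplitudes, the compact support of
$\Phi$ and hypercontractivity, the sum bounds $G$ and $\gamma\nabla_{z,x}G$
in $L^r(\Omega\times[0,Z]\times\IR^d)$. Now take $r$ large in
$\|G\|_\infty\lesssim\gamma^{-(d+1)/r}(\|G\|_r+\gamma\|\nabla G\|_r)$.

\subsection{The first corrector}
The function
\[
h_\gamma=-2\int_0^\infty
e^{i\omega t-\gamma\nu\int_0^t|y-sq|^2ds}
\sin\frac{q\cdot(y-tq)}2\,f(z,x,y-tq)\,dt
\]
solves
\begin{equation}\label{heq}
(-i\omega+q\cdot\nabla_y+\gamma\nu|y|^2)h_\gamma=-2\sin(q\cdot y/2)f.
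\end{equation}
On the support of $\Phi$, (\ref{eps}) gives
$gh_\gamma|_{y=0}=1-\ep+O(\gamma)$. Define the response $Q$ of the beam and
the total fluctuating potential $U$ by
\begin{equation}\label{QU}
Q=\sqrt\gamma\,I_1(\chi h_\gamma/\ep),\qquad
U=\sqrt\gamma\,\chi V^\gamma+g\rho_Q
=\sqrt\gamma\,I_1\big(\chi/\ep+O(\gamma)\big).
\end{equation}
The second formula expresses the screening. Both amplitudes have compact
support in $(z,x)$. Here and below, bounds on amplitudes also hold for their
derivatives in $(z,x,y)$.

Since $\int_0^t|y-sq|^2ds\ge|q|^2t^3/12$, the integrand of $h_\gamma$ and
its derivatives are $O(\jb{y-tq}^{-N}\jb{\gamma^{1/3}t}^{-N})$. Therefore
\[
|h_\gamma|\lesssim\tau(y,q):=
\jb{\operatorname{dist}(y,\IR q)}^{-d}\jb{\gamma^{1/3}y}^{-3}.
\]
Let $\bar\tau(y)^2=\int\Phi\,\tau^2d\omega\,dq$. Integrating along and
across the line $\IR q$, we get
\begin{equation}\label{tau}
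\|\jb y^{-(1+\eta)/2}\bar\tau\|_2\lesssim1,\qquad
\|\bar\tau\|_2\lesssim\gamma^{-1/6},\qquad
\|\jb y\bar\tau\|_2\lesssim\gamma^{-1/2}.
\end{equation}
In particular $\sup_z\|Q\|_\sH\prec\gamma^{1/3-\eta}$ by (\ref{sup}).

\begin{lemma}\label{res}
$\cE(f+Q)=O_\cY(\gamma^{3/20})$.
\end{lemma}

\begin{proof}
Let $\Theta_0[u]=iy\cdot\nabla u$, and let $\cC$ also denote
$\int e^{ip\cdot y}\cC(W)dp$. By (\ref{kin}),
\begin{align*}
\cE(f+Q)={}&g(\Theta_0-\Theta)[\rho_f]f+\big(\cP_0Q-\Theta[U]f\big)
-g\Theta[\rho_f]Q\\
&+\big(\chi^2\cC-\IE\,\Theta[U]Q\big)-\big(\Theta[U]Q-\IE\,\Theta[U]Q\big).
\end{align*}
The first term is $O(\gamma^2)$ in $\cS$. The amplitude of
$\sqrt\gamma\,\Theta[U]$ is bounded, and equals
\begin{equation}\label{amp}
-2\sin(q\cdot y/2)\chi/\ep+O(\gamma\jb y).
\end{equation}
By (\ref{heq}) the parts of order $\gamma^{-1/2}$ in the second term cancel.
So the second and third terms have amplitudes
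$O(\sqrt\gamma\jb y\tau\jb x^{-N})$. As $\Lambda\ge\jb y$, they are
$O_\cY(\gamma^{1/3-1/100})$.

In the fourth term, (\ref{amp}) gives, up to
$O(\gamma\jb y\bar\tau\jb x^{-N})$,
\[
\IE\,\Theta[U]Q=2\chi^2\int\tilde\Phi\,\sin(q\cdot y/2)\,h_\gamma\,d\omega\,dq.
\]
Integrate first in $\omega$. The function
$\kappa(t,q)=\int e^{i\omega t}\tilde\Phi\,d\omega$ decays rapidly in $t$,
so replacing $h_\gamma$ by $h_0$ costs $O(\gamma)$ in $\cS$. In the variable
$p$, multiplication by $2i\sin(q\cdot y/2)$ is $-\delta_q$, and the shift
$y\to y-tq$ is multiplication by $e^{-itq\cdot p}$. We obtain
\[
\chi^2\int\!\!\int_0^\infty\kappa(t,q)\,
\delta_q\big[e^{-itq\cdot p}\delta_qW\big]dt\,dq .
\]
The integrand is even under $(t,q)\to(-t,-q)$. We may therefore replace
$\int_0^\infty$ by $\frac12\int_\IR$, and Fourier inversion gives exactly
$\chi^2\cC(W)$.

The last term lies in $\cH_2$. The Fourier transform in $x$ of its
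unsymmetrized amplitude is $O(\jb k^{-N}\tau(y,q_2))$, and the total
frequency is $\xi=k+(q_1+q_2)/\gamma$. Since $\ell\le\Lambda^{3+\eta}$ and
$|q|^{-2/3}$ is locally integrable,
\[
\int\Phi(\omega_1,q_1)\Lambda^{-2}(\xi,y)\,d\omega_1dq_1
\lesssim\gamma^{2/(3+\eta)} .
\]
So the mean square of its $\cY$ norm is
$O(\gamma^{-1/50-1/3+2/(3+\eta)})=O(\gamma^{3/10})$. The same bounds hold
for slow derivatives.
\end{proof}

\subsection{Interaction estimates}
Let $L_*$ be the power of $2$ with $16L_*\le q_0/\gamma<32L_*$. Let $P_L$,
$L=1,2,4,\dots,L_*$, be a smooth partition of unity in $\xi$, supported in
$L/2\le|\xi|\le2L$, except that $P_1$ contains all lower and $P_{L_*}$ all
higher frequencies. On block $L$ the weights are comparable to
\[
w_L=\min(L,1/(\gamma L))^{1/50},\qquad
\Lambda_L(y)=(\lambda+|y|^2+L\jb y^{-1-\eta})^{1/2}.
\]
For fixed $y$, $r\in\{2,\infty\}$ and $|\alpha|,|\beta|\le d$, Bernstein's
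inequality gives
\begin{equation}\label{bern}
\|\nabla_+^\alpha\nabla_-^\beta\Theta[P_Lu]\|_{L^r_x}\lesssim
\min(L\jb y,\gamma^{-1})\sum_{|\alpha'|\le d}
\|(\gamma\nabla)^{\alpha'}P_Lu\|_{L^r_x}.
\end{equation}

\begin{lemma}\label{bil}
If $Y=O_\cX(\gamma^{3/20})$, then $\|\cB(Y,\cdot)\|\prec\gamma^{1/100}$.
\end{lemma}

\begin{proof}
By (\ref{sup}), (\ref{trace}) and Minkowski's inequality,
\[
\Big\|\Lambda_L\sup_{z,x}|P_L\mathbf Y|\Big\|_{L^2_y}
+L^{1/2}\sum_{|\alpha|\le d}\sup_{z,x}|(\gamma\nabla)^\alpha P_L\rho_Y|
\prec\gamma^{3/20-\eta}.
\]
In either term of $\cB$, let the intensity lie in block $L_1$, the other
factor in block $L_2$ and the output in block $L_3$. Put the factor coming
from $Y$ in $L^\infty_{z,x}$ and the other in $L^2_{z,x}$. By (\ref{bern})
this piece has norm
\[
\prec\gamma^{3/20-\eta}\,w_{L_3}\sup_y
\frac{\min(L_1\jb y,\gamma^{-1})}{L_1^{1/2}\Lambda_{L_2}\Lambda_{L_3}} .
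\]
It vanishes unless $\max(L_2,L_3)\gtrsim L_1$, and then
\[
\Lambda_{L_2}\Lambda_{L_3}\gtrsim\jb y\Lambda_{L_1}
\gtrsim\gamma^\eta\jb y\big(\jb y^2+L_1/\jb y\big)^{1/2}
\ge\gamma^\eta L_1^{3/8}\jb y^{7/8}.
\]
The numerator is at most $(L_1\jb y)^{7/8}\gamma^{-1/8}$, so the supremum is
$O(\gamma^{-1/8-\eta})$. There are $O(|\log\gamma|^3)$ pieces, and
$\frac3{20}-\frac1{100}-\frac18-3\eta>\frac1{100}$.
\end{proof}

The interaction with the first corrector,
\[
\cA S=\Theta[U]S+g\Theta[\rho_S]Q,
\]
does not tend to zero with $\gamma$. A slow perturbation changes the
response of the beam, and this changes the scattering operator at order one.
We isolate this loop as follows. Write $\cA=\cA^++\cA^-$, where $\cA^\pm$
maps $\cH_n$ to $\cH_{n\pm1}$. Let $\Pi$ be the orthogonal projection in
$L^2(\Omega)$ that restricts amplitudes to $|q_1+\dots+q_n|\le\sqrt\gamma$;
it is the identity on $\cH_0$. Put $\Pi^\perp=1-\Pi$ and
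\[
\cA_0=\cA^+\Pi+\Pi\cA^- .
\]

\begin{lemma}\label{loop}
{\rm(a)} $\|\cA\|\le C_1\lambda^{-1/8}+E$, where $C_1$ is deterministic and
independent of $\lambda$ and $\gamma$, and $E\prec\gamma^{1/200}$. Such a
bound also holds when $U,Q$ are replaced by their slow derivatives.

{\rm(b)} If $S=O_\cX(\gamma^c)$, then
$(\cA-\cA_0)S=O_\cY(\gamma^{c+1/200})$.
\end{lemma}

\begin{proof}
\emph{Reduction to blocks.} We estimate $P_{L'}\cA P_L$. If $L,L'<L_*$, only
frequencies $|\xi|\le q_0/(8\gamma)$ of $U$ and $Q$ contribute. As the
amplitudes are smooth and $|q|\ge q_0$, these blocks are $\prec\gamma^N$.
So let $\max(L,L')=L_*$, and put $L_0=\min(L,L')$.

For fixed $y$, let $M_U(y)$ and $M_Q(y)$ bound multiplication on $L^2_{z,x}$
by $\gamma^{1/2}\nabla_+^\alpha\nabla_-^\beta\Theta[U]$ and by
$\gamma^{-1/2}\nabla_+^\alpha\nabla_-^\beta Q$, $|\alpha|,|\beta|\le d$. The
former are sums of translates of
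$\gamma^{-1/2}(\gamma\nabla)^{\alpha'}U$. By (\ref{sup}),
\begin{equation}\label{M}
\sup_yM_U\prec\gamma^{-\eta},\qquad M_Q(y)\prec\gamma^{-\eta}\bar\tau(y).
\end{equation}

Consider first $\Theta[\rho_S]Q$ with $L<L_*=L'$, and put
$s=L\gamma^{2/3}$. We have
$\Lambda_{L_*}^{-1}\lesssim\gamma^{1/3-\eta}$ and
$w_L\ge\gamma^{-1/150}\min(s,1/s)^{1/50}$. By (\ref{bern}) and (\ref{tau})
the block is bounded by a constant times
\begin{equation}\label{III}
\frac{\gamma^{5/6-\eta}}{w_LL^{1/2}}
\big\|\min(L\jb y,\gamma^{-1})M_Q\big\|_{L^2_y}
\prec\frac{\gamma^{-2\eta}}{w_L}\min(s,1/s)^{1/2}\le\gamma^{1/150-2\eta}.
\end{equation}
This is the only place where the weight $w$ is needed.

For the other terms use
$\Lambda_{L_*}^{-1}\lesssim\gamma^{1/2}\jb y^{(1+\eta)/2}$, the bound
$\|\rho_S\|_\cR\lesssim\|S\|_\cX$ and $w_{L'}/w_L\lesssim L_0^{1/50}$. They
are bounded by a constant times
\begin{equation}\label{block}
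\sup_y\vartheta M_U+\big\|\vartheta\jb y^{-(1+\eta)/2}M_Q\big\|_{L^2_y},
\qquad\vartheta=\frac{L_0^{1/50}\jb y^{(1+\eta)/2}}{\Lambda_{L_0}},
\end{equation}
where the second summand occurs only for $L=L_*$. Since
$\jb y\le\Lambda_{L_0}$ and $L_0\le\Lambda_{L_0}^{3+\eta}$, we have
$\vartheta\le\Lambda_{L_0}^{-2/5}$. With $K=\gamma^{-1/4}$ it follows that
\begin{equation}\label{theta}
\vartheta\le\lambda^{-1/8}L_0^{-1/25},\qquad\text{and}\qquad
\vartheta\le\gamma^{1/32}\quad\text{if }L_0>K\text{ or }|y|>K .
\end{equation}

\emph{Proof of (a).} By (\ref{tau}) and (\ref{M})--(\ref{theta}), everything
is $\prec\gamma^{1/200}$ except the part $L_0\le K$, $|y|\le K$ of
(\ref{block}). There we must remove the loss $\gamma^{-\eta}$. Passing to
the adjoint when $L_0=L'$, we need the multiplication bounds only on
functions $\phi$ with frequencies $|\xi|\le2K$. Let $T$ be a smooth cutoff
to $|\xi|\le8K$, equal to $1$ for $|\xi|\le4K$. For a multiplier $G=I_1(A)$,
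\[
\int|G\phi|^2dx=\int T(|G|^2)\,|\phi|^2dx .
\]
Now $|G|^2-\IE|G|^2\in\cH_2$. After $T$ is applied, its amplitude is bounded
in every Sobolev norm in $(z,x)$, and is $O(\gamma^N)$ unless
$|q_1+q_2|\le16\gamma K$. That set has spectral measure
$O(\gamma^{3d/4})$. By (\ref{sup}),
$\sup|T(|G|^2-\IE|G|^2)|\prec\gamma^{3d/8-\eta}$. On such $\phi$ we may
therefore take
\[
M_U\le C+E',\qquad M_Q\le C\bar\tau+E''(y),\qquad
E',E''(y)\prec\gamma^{3d/16-\eta},
\]
with $C$ deterministic and $E'$ independent of $y$. Moreover
$\|E''\|_{L^2(|y|\le K)}\prec\gamma^{d/16-\eta}$. Summing (\ref{block}) over
$L_0$ by (\ref{theta}) proves (a). Only bounds on amplitudes were used, so
the same argument applies to slow derivatives.

\emph{Proof of (b).} For small $\gamma$ we have $\Pi\cA^\pm\Pi=0$, because
$|q|\ge q_0$. Hence
\[
\cA-\cA_0=\Pi^\perp\cA\Pi^\perp+\Pi\cA^+\Pi^\perp+\Pi^\perp\cA^-\Pi .
\]
On the range of $\Pi^\perp$ the phase has frequency at least
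$\gamma^{-1/2}\gg K$. All slow derivatives are controlled, so for $L\le K$
the operator $P_L\Pi^\perp$ turns $O_\cX(\gamma^c)$ into $O_\cX(\gamma^N)$,
and likewise in $\cY$. Thus only blocks with $L_0>K$ matter in the first
term. Their total norm is $\prec\gamma^{1/200}$, and we conclude by
H\"older's inequality and hypercontractivity.

For the other two terms let $G=I_1(A)$, and let $G^\pm$ be the parts of
multiplication by $G$ that raise and lower the order. In $\Pi G^+$ the new
wave vector, and in $G^-\Pi$ the contracted one, is confined to a ball of
radius $\sqrt\gamma$ determined by the other wave vectors. By the isometry
and the Cauchy-Schwarz inequality, both operators have norm at most
\[
C_n\min\big(\|G\|_{L^2(\Omega)},\ \gamma^{d/4}\sup|A|\big)
\]
on $\cH_n$. Repeat the reduction to blocks for $\cH_n$-valued functions,
with these operators as multipliers. Now $M_U\lesssim\gamma^{d/4}$ and
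$M_Q\lesssim\min(\bar\tau,\gamma^{d/4})$. The estimate (\ref{III}) is
unchanged. Splitting at $|y|=K$, we see that (\ref{block}) is
$O(\gamma^{d/8}+\gamma^{1/32})$. Slow derivatives are handled by Leibniz's
rule.
\end{proof}

\subsection{Approximate solutions}
Fix $\lambda$ so that Lemma~\ref{lin} holds and
$C_0C_1\lambda^{-1/8}\le1/8$. Call a field \emph{flat} if all its slow
derivatives vanish at $z=0$.

\begin{lemma}\label{solve}
If $G=O_\cY(\gamma^c)$ is flat, then for small $\gamma$ the equation
$(\cP-\cA_0)S=G$ has a flat solution $S=O_\cX(\gamma^c)$, and
$\sup_z\|S\|_\sH\prec\gamma^c$.
\end{lemma}

\begin{proof}
The operator $\cA_0$ preserves each space
$\Pi\cH_n\oplus\Pi^\perp\cH_{n+1}$. So does $\cP^{-1}$, which is
deterministic. The field $G$ takes values in a finite sum of these spaces.
On that sum, Lemma~\ref{loop}(a) and hypercontractivity bound $\cA^\pm$ from
$L^2(\Omega;\cX)$ to $L^2(\Omega;\cY)$ by
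$C_1\lambda^{-1/8}+O(\gamma^{1/200})$. Hence $\cP^{-1}\cA_0$ has norm at most
$1/2$ there, and the Neumann series gives a solution of bounded chaos order.

The commutator of $\bd$ with $\cP-\cA_0$ is obtained by differentiating
$f,U,Q$. It is bounded, by (\ref{Bf}) and Lemma~\ref{loop}(a), and so are the
iterated commutators. Extend $S$ and $G$ by zero to $z<0$ and take difference
quotients of amplitudes, backward in $z$. By induction each $\bd^\alpha S$
solves the same equation with zero data and a source of size $\gamma^c$. The
last assertion follows from (\ref{linest}) and hypercontractivity.
\end{proof}

Near $z=0$ the envelope $\chi$ vanishes. There (\ref{nwm}) determines
recursively the Taylor coefficients in $z$ of a formal solution with data
$f(0)$. They differ from those of $f$ by $O(\gamma^2)$ in $\cS$. Borel's
construction, with cutoffs independent of $\gamma$, gives a deterministic
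$Y_0=O(\gamma^2)$ in $C^\infty([0,Z];\cS)$ such that $Y_0(0)=0$ and
$E_0=\cE(f+Q+Y_0)$ is flat. The identity
\begin{equation}\label{exp}
\cE(f+Q+Y+S)=\cE(f+Q+Y)+(\cP-\cA)S-\cB(Y+S/2,S)
\end{equation}
and Lemma~\ref{res} show that $E_0=O_\cY(\gamma^{3/20})$.

Suppose that $Y_j=O_\cX(\gamma^{3/20})$, and that
\[
E_j=\cE(f+Q+Y_j)=O_\cY(\gamma^{3/20+j/200})
\]
is flat. Solve $(\cP-\cA_0)S=-E_j$ by Lemma~\ref{solve}, and put
$Y_{j+1}=Y_j+S$. By (\ref{exp}),
\[
E_{j+1}=-(\cA-\cA_0)S-\cB(Y_j+S/2,S).
\]
This is flat. By Lemmas~\ref{bil} and \ref{loop}(b), with Leibniz's rule and
hypercontractivity, it is smaller by a factor $\gamma^{1/200}$. The
hypothesis thus holds for every $j$, and
$\sup_z\|Y_j\|_\sH\prec\gamma^{3/20}$.

\subsection{Convergence}
We now finish the proof of Theorem~\ref{main}. Fix $J=200(d+4)$. By Markov's
inequality, outside an event of probability $O(\gamma^N)$,
\[
\|E_J\|_\cY\le\gamma^{d+3},\qquad
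\|\cA+\cB(Y_J,\cdot)\|\le\frac1{2C_0},\qquad
\sup_z\|Q+Y_J\|_\sH\le\gamma^{1/7}.
\]
Fix such a medium and write the solution of (\ref{nwm}) as $F=f+Q+Y_J+S$.
Then $S(0)=0$ and
\[
\cP S=\cA S+\cB(Y_J,S)-E_J+g\Theta[\rho_S]S .
\]
By causality Lemma~\ref{lin} applies on every interval $[0,z]$ on which $F$
exists. The first two terms on the right are absorbed. By (\ref{crude}),
$a(z)=\sup_{[0,z]}\|S\|_\sH$ satisfies
\[
a(z)\lesssim\gamma^{d+3}+\gamma^{-d-1}a(z)^2 .
\]
As $a$ is continuous and $a(0)=0$, we get $a\lesssim\gamma^{d+3}$ for small
$\gamma$. Therefore $F$ exists on $[0,Z]$ and
$\sup_z\|F-f\|_\sH\lesssim\gamma^{1/7}$. Plancherel's theorem and
(\ref{trace}) give the assertion.\qed

\section{The longitudinal case}\label{long}

\subsection{Limit equation}
Take $L_z=n/\gamma$ in (\ref{nls}). This replaces $V$ by
$\sqrt n\,V(nt,X)$, whose spectrum is $\Phi(\omega/n,q)$. Take also
$\nu=1/n$, and envelopes $\chi_n\to1$ pointwise on $z>0$ with uniformly
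bounded $x$-derivatives. By Proposition~\ref{exist} the solutions of
(\ref{kin}) converge, as $n\to\infty$, to the solution of
\begin{equation}\label{kinlong}
\partial_zW+p\cdot\nabla_xW+g\nabla\rho\cdot\nabla_pW
=2\pi\int\frac{\Phi(0,q)\,[W(p+q)-W(p)]}{|\ep(q\cdot p+|q|^2/2,q)|^2}\,dq .
\end{equation}
Theorem~\ref{main} applies for each $n$, and a diagonal argument gives the
following.

\begin{cor}\label{corlong}
Let $W_0\in\cS$ be real, $Z>0$ and $|g|\le g_0$. If $n=n(\gamma)\to\infty$
slowly enough, then $\sup_{z\le Z}\|W^\gamma-W\|_{L^2}\to0$ in probability,
where $W$ is the stable solution of (\ref{kinlong}) with data $W_0$.
\end{cor}

From now on $\cC$ is the operator on the right of (\ref{kinlong}), and
$\mathcal L$ is the same operator with $\ep=1$. We put
\[
R=\pi\int\Phi(0,q)|q|^2dq.
\]

\subsection{Sum rules}
The following is the standard dispersion-relation argument of dielectric
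theory \cite{PN}. Let $W$ be stable, fix $z,x$ and $q\ne0$, and set
\[
m(\omega)=\int\delta(\omega-q\cdot p)\,\delta_qW\,dp,\qquad
\tilde m=m/|\ep|^2 .
\]
Both are Schwartz functions. Denote their moments by $m_j,\tilde m_j$; then
$m_0=0$ and $m_1=-|q|^2\rho$. We have
\[
\ep=1-g\int\frac{m(\omega')}{\omega-\omega'}d\omega',\qquad
\frac1\ep=1+g\int\frac{\tilde m(\omega')}{\omega-\omega'}d\omega'.
\]
The first formula is (\ref{eps}). In the second, the difference of the two
sides is holomorphic in the upper half plane, real on the real axis and zero
at infinity, so it vanishes. Comparing expansions in $1/\omega$, we find
\begin{equation}\label{sum}
\tilde m_j=m_j\quad(j=0,1,2),\qquad\tilde m_3=m_3+g|q|^4\rho^2 .
\end{equation}
By (\ref{coll}), for a polynomial $\phi(p)$,
\[
\int\phi\,\cC(W)dp=-\pi\int\Phi(0,q)\int
\frac{\delta_q\phi\;\delta_qW}{|\ep(q\cdot p,q)|^2}\,dp\,dq .
\]
Now $\delta_qp=q$ and $\delta_q|p|^2=2q\cdot p$, while
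\[
\delta_q|p|^4=4|q|^{-2}(q\cdot p)^3+(4|p_\perp|^2+|q|^2)\,q\cdot p,
\]
where $p_\perp$ is the component orthogonal to $q$. For an isotropic
Gaussian, $\delta_qW$ is a product of a function of $q\cdot p$ and a
function of $p_\perp$. So (\ref{sum}) leads to the following.

\begin{prop}\label{rules}
For stable $W\in\cS$,
\[
\int\cC(W)dp=0,\qquad\int p\,\cC(W)dp=0,\qquad\int|p|^2\cC(W)dp=2R\rho .
\]
If moreover
\begin{equation}\label{gauss}
W=\rho(x)(2\pi T)^{-d/2}e^{-|p|^2/2T},
\end{equation}
then
\begin{equation}\label{four}
\int|p|^4\,[\cC(W)-\mathcal LW]\,dp=-4gR\rho^2 .
\end{equation}
\end{prop}

When $\rho$ is a Gaussian, (\ref{gauss}) is the Wigner distribution of a
mixed state for all small $\gamma$. Evaluating (\ref{kinlong}) at $z=0$, we
obtain

\begin{cor}
For such data, with $0<|g|\le g_0$ and $R>0$, the limit in
Corollary~\ref{corlong} does not solve the longitudinal Boltzmann model of
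\cite{F1} on any interval $[0,z]$, $z>0$.
\end{cor}

\begin{remark}
Here is a formal check, not used in any proof, that (\ref{four}) does not
come from the decoherence. For $d=1$, $\nu=0$, $V=0$ and
$A_j=\int p^jW^\gamma dp$, the moment equations of (\ref{nwm}) conserve
\[
\int\Big(A_4-4g\rho A_2-2gA_1^2+2g^2\rho^3
-\frac g2\gamma^2|\partial_x\rho|^2\Big)dx .
\]
Under a white-noise potential, It\^o's formula gives the drift predicted by
$\mathcal L$ and one more term, from the quadratic variation $2R\rho^2dz$ of
$A_1$. That term is $-4gR\int\rho^2dx$, in agreement with (\ref{four}).
\end{remark}

\subsection{Dispersion rate}
Let $W_0\ge0$ have mass one. Then $W\ge0$, since it solves a linear
transport equation with a nonnegative kernel. Let $\bar p$ be the mean
momentum, and $V_x,V_p,V_{xp}$ the variances and the covariance of $x$ and
$p$. Put
\[
H=\frac12\int|p|^2Wdx\,dp-\frac g2\int\rho^2dx,\qquad
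\bar H=\frac12|\bar p|^2 .
\]
By Proposition~\ref{rules}, $\bar H$ is constant, $H'=R$ and
$V_x'=2V_{xp}$. (Our $R$ is half the constant defined in
\cite[Section 4.1]{F1}; it is with this value that $H'=R$.) The variance
identity of \cite{F1} keeps its form,
\[
V_x''=2V_p-dg\int\rho^2dx=4(H-\bar H)+(2-d)g\int\rho^2dx .
\]
Two integrations give the rate of spread.

\begin{prop}\label{cubic}
Let $W\in C([0,Z];\cS)$ be a stable solution of (\ref{kinlong}) with such
data, for instance the limit in Corollary~\ref{corlong}. If $d=2$, then
\begin{equation}\label{law}
V_x(z)=V_x(0)+2V_{xp}(0)z+2(H(0)-\bar H)z^2+\frac23Rz^3 .
\end{equation}
The right side is an upper bound if $g(2-d)\le0$ and a lower bound if
$g(2-d)\ge0$.
\end{prop}

\subsection{Singularity}
For $g>0$ and $d\ge2$, Proposition~\ref{cubic} shows that no stable Schwartz
solution reaches a positive zero of the polynomial in (\ref{law}). The
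kinetic description can now end in a new way, by a zero of $\ep$.

This alternative matters. Take the beam (\ref{gauss}), for which
$V_{xp}(0)=0$. The polynomial can vanish at some $z>0$ only if $H(0)<0$, and
this forces $g\max\rho>dT$. On the imaginary $\omega$-axis $\ep$ is real and
tends to $1$ at infinity, while $\ep(0,q)\to1-g\rho/T$ as $q\to0$. So $\ep$
has a zero with $\im\omega>0$. Every beam (\ref{gauss}) for which the
variance identity predicts collapse is already unstable at $z=0$.

\section{Conclusion}

We have proved a kinetic limit for weakly decoherent Kerr beams in a
Gaussian random medium, over distances on which both the nonlinearity and
the scattering change the beam at order one. The two assumptions of
\cite{F1}, the scaling limit and the existence of solutions, are replaced in
this setting by Theorem~\ref{main} and Proposition~\ref{exist}. The limit is
the screened equation (\ref{kin}).

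For the problem of dispersion, the longitudinal cubic law holds for the
screened equation because of the sum rules (\ref{sum}); the fourth moment
tells the two models apart. For the problem of singularity, loss of
stability has to be considered along with collapse.

Our proof uses $\nu>0$ to limit the memory of the fast oscillations to
distances of order $\gamma^{2/3}$. The case $\nu\equiv0$ is left open, as
are pure states, other powers of the nonlinearity, and the transverse and
Fokker-Planck scalings.

\end{document}
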